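\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\Ua}{\mathrm{U}}
\newcommand{\W}[1]{W_{\geq #1}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\barT}{\overline{T}}
\newcommand{\barB}{\overline{B}}
\newcommand{\barP}{\overline{P}}
\newcommand{\barE}{\overline{E}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title[The ascending chain condition for images of orbit homomorphisms]{A short proof of the ascending chain condition for images of orbit homomorphisms of the Witt algebra}
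\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B66, 16P70, 16S30}
\keywords{Witt algebra, universal enveloping algebra, orbit homomorphism, ascending chain condition, Noetherian bimodule}

\begin{document}

\begin{abstract}
Let $\W{-1}$ and $W$ be the Lie algebras of polynomial and Laurent polynomial vector fields in one variable. Pham recently proved that the images of $\Ua(\W{-1})$ and $\Ua(W)$ under the orbit homomorphisms satisfy the ascending chain condition on two-sided ideals, and that the target algebras are Noetherian bimodules over these images. We give a short, self-contained proof by comparing leading coefficients, as in Hilbert's basis theorem. It works over any field of characteristic zero. It also shows that the target algebra for $W$ is already a Noetherian bimodule over the image of $\Ua(\W{-1})$.
\end{abstract}

\maketitle

\section{Introduction}

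Let $\kk$ be a field of characteristic zero, let $\del=d/dt$, and let $\W{-1}=\kk[t]\del$ and $W=\kk[t,t^{-1}]\del$ be the one-sided and the full Witt algebra. By a theorem of Sierra and Walton \cite{SW14}, their enveloping algebras are not left or right Noetherian. Two-sided ideals are expected to behave much better. The following problem was raised for the positive Witt algebra in \cite[Question 0.11]{SW16} and \cite{PS20}, and is stated in this form in \cite{PT25,Pha26a}.

\begin{conjecture}\label{conj}
Every ascending chain of two-sided ideals of $\Ua(\W{-1})$ stabilizes.
\end{conjecture}

For the positive Witt algebra, the ascending chain condition (ACC) is known for ideals of one image of Gelfand--Kirillov dimension $3$ \cite[Proposition 6.6]{SW16}, and for ideals generated by quadratic elements \cite{PS20}. Related finiteness results are proved in \cite{IS20,LSS20}, and \cite{Pet26} gives a recent account of the problem.

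This paper concerns the \emph{orbit homomorphisms} of Pham \cite{Pha25}. Let $A_1$ be the first Weyl algebra. For $n\geq 0$, let $\g_n$ be the Lie algebra with basis $v_0,\dots,v_{n-1}$ and bracket $[v_i,v_j]=(j-i)v_{i+j}$, where $v_l=0$ for $l\geq n$. Put $T_n=A_1\otimes\Ua(\g_n)$ and $\tT_n=A_1[t^{-1}]\otimes \Ua(\g_n)$. The $n$th orbit homomorphism is
\begin{equation}\label{eq:Psi}
\Psi_n:\Ua(W)\to\tT_n,\qquad f\del\mapsto f\del+\sum_{j=0}^{n-1}\frac{f^{(j+1)}}{(j+1)!}\,v_j .
\end{equation}
Let $B_n=\Psi_n(\Ua(\W{-1}))\subseteq T_n$ and $C_n=\Psi_n(\Ua(W))$. For $n\geq1$, the algebra $B_n$ has Gelfand--Kirillov dimension $n+2$ and is not Noetherian \cite[Corollary 1.2]{PT25}. Nevertheless, the following holds.

\begin{theorem}[Pham {\cite[Theorems 1.2 and 3.1]{Pha26a}}]\label{thm:intro}
For every $n\geq 0$, the $(B_n,B_n)$-bimodule $T_n$ and the $(C_n,C_n)$-bimodule $\tT_n$ are Noetherian. In particular, $B_n$ and $C_n$ satisfy ACC on two-sided ideals.
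\end{theorem}

The only earlier proof that we know is Pham's, written for $\kk$ uncountable and algebraically closed. It passes to Poisson algebras and runs a double induction over an auxiliary family of Poisson modules. The inductive step uses localization and a stabilization argument modelled on \cite{RSS15}. It also relies on the inclusion $T_nv_{n-1}^2\subseteq B_n$ for $n\geq2$, a main theorem of \cite{PT25}, and on its analogue for $C_n$ from \cite{Pha26b}.

We give a direct proof that needs none of these tools. Write the elements of $T_n$ as polynomials in $t$ with coefficients in $P=\kk[\del]\otimes\Ua(\g_n)$. For a sub-bimodule $M$, let $L_k(M)\subseteq P$ be its space of leading coefficients in degree $k$. The proof rests on two observations.
\begin{enumerate}
\item Each $L_k(M)$ is a right module over $B_n\cap P$, and $P$ is a Noetherian module over this ring, because the ring contains $\del$ and $n$ explicit quadratic elements.
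\item Commutators with the images of $\del$, $t^2\del$ and $t^3\del$ force $L_1(M)=L_2(M)=\cdots$.
\end{enumerate}
So a chain of sub-bimodules is controlled by two chains in a Noetherian module. Negative powers of $t$ are handled by (1) and the usual argument for Hilbert's basis theorem. The result is slightly stronger than Theorem \ref{thm:intro}: $\tT_n$ is Noetherian already as a $(B_n,B_n)$-bimodule.

Several ingredients have earlier sources. The quadratic elements in (1) are images of the \emph{differentiators} of \cite{LLZ15,BF16}. Elements commuting with $\del$ were used to compute annihilators in \cite{CM07,CG24}. Pham and Timmins \cite{PT25} recorded the commutators of differentiators with $\del$, and showed for $n\geq 2$ that the last of our $n$ elements is a nonzero multiple of $v_{n-1}^2$. We use all $n$ together, with Hilbert's criterion that forms with no common nontrivial zero give a finite extension \cite{Hil93}. The computation behind (2) is the familiar one for tensor density modules (see \cite{Fuk86}, and \cite{FKBK26} for Noetherianity of their tensor products). Raising and lowering powers of $t$ by brackets also appears in the case $n=0$ of \cite{Pha26a}. What we add is the combination of (1) and (2), which treats each $n$ directly. None of the results just mentioned is assumed below.

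The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and two filtrations. Section \ref{sec:ACC} proves the theorem, and ends by noting that the same proof gives its Poisson counterpart.

\section{Preliminaries}\label{sec:prelim}

From now on $\kk$ is any field of characteristic zero and $n\geq0$ is fixed. We keep the convention that $v_l=0$ for $l\geq n$.

\subsection{The orbit homomorphisms for $\W{-1}$ and $W$}
By \cite{Pha25} (see also \cite[Section 2.1]{Pha26a}), formula \eqref{eq:Psi} defines an algebra homomorphism. All we need about $B_n$ and $C_n$ is that they are algebras, that $B_n\subseteq C_n\subseteq\tT_n$ and $B_n\subseteq T_n$, and that $B_n$ contains the elements
\begin{equation}\label{eq:E}
E_i=\Psi_n(t^{i+1}\del)=t^{i+1}\del+\sum_{j=0}^{i}\binom{i+1}{j+1}t^{i-j}v_j,\qquad i\geq-1.
\end{equation}
Note that $E_{-1}=\del$.

\begin{definition}
Let $P=\kk[\del]\otimes\Ua(\g_n)$ and $R=B_n\cap P$. Grade $P$ by giving $\del$ weight $-1$ and $v_j$ weight $j$, and let $H:P\to P$ be the derivation that multiplies a homogeneous element by its weight.
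\end{definition}

We always write powers of $t$ on the left. As right $P$-modules,
\[
T_n=\bigoplus_{k\geq0}t^kP,\qquad \tT_n=\bigoplus_{k\in\ZZ}t^kP,
\]
and $\ad\del$ is differentiation with respect to $t$:
\begin{equation}\label{eq:del}
[\del,t^kp]=k\,t^{k-1}p\qquad(k\in\ZZ,\ p\in P).
\end{equation}
Hence $P$ is the centralizer of $\del$ in $\tT_n$, and $[\del,E_i]=(i+1)E_{i-1}$ for $i\geq0$.

\subsection{Two filtrations}
The first filtration is by degree in $t$:
\[
F_k=P\oplus tP\oplus\dots\oplus t^kP,\qquad F_{-1}=0.
\]
Since $[P,t]\subseteq P$, we have $F_kF_l\subseteq F_{k+l}$ and $pt^l\in t^lp+F_{l-1}$ for $p\in P$ and $k,l\geq0$.

The second is the \emph{order filtration} of $T_n$, in which $t$ has order $0$ and $\del,v_0,\dots,v_{n-1}$ have order $1$. The symbol $\gr$ always refers to this filtration. Let $x_{-1}$ be the symbol of $\del$ and $x_j$ the symbol of $v_j$, with $x_j=0$ for $j\geq n$. By the Poincar\'e--Birkhoff--Witt theorem, we obtain commutative polynomial rings
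\[
\barP=\gr P=\kk[x_{-1},x_0,\dots,x_{n-1}],\qquad \barT_n=\gr T_n=\barP[t].
\]
By \eqref{eq:E}, the symbol $\barE_i$ of $E_i$ specializes to $x_i$ at $t=0$.

We will use the following standard fact three times.

\begin{lemma}\label{lem:compare}
Let a vector space $V$ be the union of subspaces $0=V_{-1}\subseteq V_0\subseteq V_1\subseteq\cdots$, and let $N\subseteq N'$ be subspaces of $V$. If $N\cap V_k$ and $N'\cap V_k$ have the same image in $V_k/V_{k-1}$ for all $k\geq 0$, then $N=N'$.
\end{lemma}

\begin{proof}
Any element of $N'\cap V_k$ differs from an element of $N$ by an element of $N'\cap V_{k-1}$. Now induct on $k$.
\end{proof}

\section{The ascending chain condition on ideals of $B_n$ and $C_n$}\label{sec:ACC}

In this section we prove the following form of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
The $(B_n,B_n)$-bimodule $\tT_n$ is Noetherian. Consequently, $T_n$ is a Noetherian $(B_n,B_n)$-bimodule, $\tT_n$ is a Noetherian $(C_n,C_n)$-bimodule, and every subalgebra of $\tT_n$ containing $B_n$ satisfies ACC on two-sided ideals. This applies in particular to $B_n$ and $C_n$.
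\end{theorem}

We begin with the coefficient ring $P$.

\begin{proposition}\label{prop:finite}
$P$ is a Noetherian right $R$-module.
\end{proposition}

\begin{proof}
For $0\leq j\leq n-1$, put $m=2j+2$ and
\[
\Omega_j=\sum_{a=0}^{m}(-1)^a\binom{m}{a}E_{a-1}E_{m-a-1}\in B_n .
\]
The Leibniz rule gives
\[
[\del,\Omega_j]=\sum_{a=0}^{m-1}(-1)^a\left((m-a)\binom{m}{a}-(a+1)\binom{m}{a+1}\right)E_{a-1}E_{m-a-2}=0.
\]
So $\Omega_j\in P$, and therefore $\del,\Omega_0,\dots,\Omega_{n-1}\in R$. The order $2$ symbol $q_j$ of $\Omega_j$ does not involve $t$, so we may compute it at $t=0$:
\[
q_j=\sum_{a=0}^{m}(-1)^a\binom{m}{a}x_{a-1}x_{m-a-1}.
\]
In each term the two indices add up to $2j$, so every term except the middle one contains a variable of index less than $j$. Thus
\[
q_j\equiv(-1)^{j+1}\binom{2j+2}{j+1}x_j^2\pmod{x_{-1},\dots,x_{j-1}}.
\]
It follows that $x_{-1},x_0,\dots,x_{n-1}$ lie successively in the radical of the homogeneous ideal $I=(x_{-1},q_0,\dots,q_{n-1})$ of $\barP$. Hence $\barP/I$ is spanned by finitely many monomials. By induction on degree, these monomials generate $\barP$ as a module over the Noetherian ring
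\[
S=\kk[x_{-1},q_0,\dots,q_{n-1}]\subseteq\gr R .
\]
So $\barP$ is a Noetherian $S$-module. If $N$ is a right $R$-submodule of $P$, then $\gr N$ is an $S$-submodule of $\barP$, and $N\mapsto\gr N$ preserves strict inclusions by Lemma \ref{lem:compare}. The proposition follows.
\end{proof}

Next we compute how $\ad E_i$ acts on leading coefficients.

\begin{lemma}\label{lem:lead}
For $i\geq1$, $k\geq0$ and $p\in P$,
\[
[E_i,t^kp]\in t^{k+i}\bigl(kp+(i+1)H(p)\bigr)+F_{k+i-1}.
\]
In particular, $[E_i,F_k]\subseteq F_{k+i}$.
\end{lemma}

\begin{proof}
From \eqref{eq:E} we read off that $[E_i,t]=t^{i+1}$ and that, modulo $F_{i-1}$,
\[
[E_i,\del]=-(i+1)E_{i-1}\equiv(i+1)t^iH(\del),\qquad
[E_i,v_j]\equiv(i+1)t^i[v_0,v_j]=(i+1)t^iH(v_j).
\]
We may assume that $p$ is a monomial in $\del$ and the $v_j$. Expand $[E_i,t^kp]$ by the Leibniz rule and move the powers of $t$ to the left. This reordering only introduces terms in $F_{k+i-1}$, so the formula follows.
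\end{proof}

\begin{definition}
For a $(B_n,B_n)$-sub-bimodule $M$ of $T_n$ and $k\geq0$, let
\[
L_k(M)=\{p\in P\mid t^kp\in M+F_{k-1}\}.
\]
This is the image of $M\cap F_k$ in $F_k/F_{k-1}\cong P$. It is a right $R$-submodule of $P$, since $M$ and $F_{k-1}$ are both stable under right multiplication by $R$.
\end{definition}

\begin{proposition}\label{prop:constant}
For every sub-bimodule $M$ of $T_n$ and every $k\geq1$, we have $L_k(M)=L_1(M)$.
\end{proposition}

\begin{proof}
Write $L_k=L_k(M)$. The space $M$ is stable under $\ad\del$, $\ad E_1$ and $\ad E_2$. By \eqref{eq:del}, applying $\ad\del$ shows that $L_{k+1}\subseteq L_k$ for all $k\geq0$. Conversely, let $k\geq1$ and $p\in L_k$. Applying $\ad E_1$ and $\ad E_2$ and using Lemma \ref{lem:lead}, we get
\[
kp+2H(p)\in L_{k+1},\qquad kp+3H(p)\in L_{k+2}\subseteq L_{k+1}.
\]
Three times the first element minus twice the second is $kp$. Hence $p\in L_{k+1}$.
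\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that $T_n$ and $\tT_n/T_n$ are Noetherian $(B_n,B_n)$-bimodules. Then so is $\tT_n$. The remaining assertions follow, because they all concern chains of $(B_n,B_n)$-sub-bimodules of $\tT_n$.

Let $M_1\subseteq M_2\subseteq\cdots$ be sub-bimodules of $T_n$. By Proposition \ref{prop:finite}, the two chains $L_0(M_s)$ and $L_1(M_s)$ are constant for large $s$, say for $s\geq s_0$. By Proposition \ref{prop:constant}, every chain $L_k(M_s)$ is constant for $s\geq s_0$. So $M_s=M_{s_0}$ for $s\geq s_0$, by Lemma \ref{lem:compare}.

Now filter $\tT_n/T_n$ by the order of the pole: let $G_k$ be the image of $t^{-1}P\oplus\dots\oplus t^{-k}P$, with $G_0=0$. For a sub-bimodule $M$ of $\tT_n/T_n$ and $k\geq1$, let $L'_k(M)$ be the image of $M\cap G_k$ in $G_k/G_{k-1}\cong P$. As before, this is a right $R$-submodule of $P$. Since $[\del,t^{-k}p]=-kt^{-k-1}p$, we have $L'_k(M)\subseteq L'_{k+1}(M)$.

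Given a chain $M_1\subseteq M_2\subseteq\cdots$ in $\tT_n/T_n$, the modules $L'_k(M_s)$ therefore increase with both $k$ and $s$. By Proposition \ref{prop:finite}, the diagonal chain $L'_s(M_s)$ is constant from some index $r$ on. Then $L'_k(M_s)=L'_r(M_r)$ for all $k,s\geq r$. The finitely many chains $(L'_k(M_s))_s$ with $k<r$ also stabilize. So all of these chains are constant from a common index on, and by Lemma \ref{lem:compare} so is $(M_s)_s$.
\end{proof}

The proof of Theorem \ref{thm:intro} is now complete. Pham deduces that theorem from a statement about graded Poisson modules \cite[Theorem 3.2]{Pha26a}. We have not needed this statement, but our argument proves it too, without the grading hypothesis.

Give $\barT_n[t^{-1}]=\barP[t,t^{-1}]$ the Poisson bracket induced by the commutator, and let $\barB_n=\gr B_n$. A \emph{Poisson $\barB_n$-submodule} of $\barT_n[t^{-1}]$ is a subspace $M$ with $\barB_nM\subseteq M$ and $\{\barB_n,M\}\subseteq M$.

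\begin{proposition}\label{prop:poisson}
$\barT_n[t^{-1}]$ satisfies ACC on Poisson $\barB_n$-submodules. In particular, $\gr B_n$ and $\gr C_n$ satisfy ACC on Poisson ideals.
\end{proposition}

\begin{proof}
The proofs of Proposition \ref{prop:constant} and Theorem \ref{thm:main} use only that a sub-bimodule is stable under right multiplication by $R$ and under commutators with $E_{-1},E_1,E_2$. Replace $P$, $R$ and $E_i$ by $\barP$, $S$ and $\barE_i$, and commutators by Poisson brackets. We have $S\subseteq\barB_n$ and $\barE_i\in\barB_n$, and we saw in the proof of Proposition \ref{prop:finite} that $\barP$ is a Noetherian $S$-module. Equation \eqref{eq:del} and Lemma \ref{lem:lead} hold for the Poisson bracket, by the same computation on generators, with $H(x_j)=jx_j$. Both proofs therefore apply word for word.
\end{proof}

\begin{remark}
Proposition \ref{prop:constant} holds for a reason that is independent of $n$. Proposition \ref{prop:finite}, however, uses that $\barP$ has finitely many variables. For this reason the argument does not settle Conjecture \ref{conj}.
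\end{remark}

\end{document}
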